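\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\fB}{\mathfrak B}

\begin{document}
\title{Alternating links with prescribed Alexander zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every reciprocal integer polynomial without negative real roots
is, up to a constant and a power of $t-1$, the Alexander polynomial of an
alternating link. This determines the configurations of zeros, and the
rational Alexander modules, of alternating links away from $t=1$.
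\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Our goal is to determine which configurations of complex numbers arise as the
zeros of the Alexander polynomial of an alternating link.

Call a non-zero polynomial $f\in\Z[t]$ \emph{reciprocal} if
$f(t)=\pm t^kf(t^{-1})$ for some $k$. Non-zero Alexander polynomials are
reciprocal, and for general knots and links the only further restrictions
concern the point $t=1$; see Seifert~\cite{Seifert} and
Hosokawa~\cite{Hosokawa}. In the alternating case, Crowell~\cite{Crowell} and
Murasugi~\cite{Murasugi} found another: the coefficients alternate in sign,
so there is no negative real zero. Fox~\cite[Problem~12]{Fox} asked for a
characterization in this case; see~\cite{CFHKT} for a recent account.

Work on the zeros has centered on a conjecture made by Hoste in 2002, that
their real parts exceed $-1$ for every alternating knot. Lyubich and
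Murasugi~\cite{LM} confined the zeros of two-bridge links to a vertical strip,
and Hirasawa and Murasugi~\cite{HM} constructed many alternating links whose
zeros are real or lie on the unit circle. Hoste's conjecture was disproved by
Hirasawa, Ishikawa and Suzuki~\cite{HIS}, and Ishikawa~\cite{Ishikawa} found
infinitely many Montesinos counterexamples.

We prove that away from $t=1$ the entire multiset of zeros can be prescribed,
subject only to the restriction of Crowell and Murasugi. We write $\doteq$ for
equality up to a factor $\pm t^k$.

\begin{thm}
\label{thm:Main}
Let $f\in\Z[t]$ be reciprocal. There is a non-split alternating link $L$ with
\[\Delta_L(t)\doteq a\,(t-1)^m f(t)\]
for some positive integers $a$ and $m$ if and only if $f$ has no negative real
root.
\end{thm}

There is a corresponding statement for modules. Let
$R=\Q[t^{\pm1},(t-1)^{-1}]$. For a link $L$ with Seifert matrix $A$, let
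$M(L)$ be the $R$-module presented by $tA-A^T$.

\begin{cor}
\label{cor:Modules}
An $R$-module is isomorphic to $M(L)$ for some non-split alternating link $L$
if and only if it is a finite direct sum of modules $R/(f_i)$, where each
$f_i$ is reciprocal and has no negative real root.
\end{cor}

For knots, all the zeros can be prescribed at once to any accuracy.

\begin{cor}
\label{cor:Knots}
Let $Z$ be a finite multiset in $\C\setminus((-\infty,0]\cup\{1\})$ which is
invariant under inversion and conjugation, and let $\epsilon>0$. There is an
alternating knot whose Alexander polynomial has one zero within $\epsilon$ of
each element of $Z$, counted with multiplicity, and all its remaining zeros
within $\epsilon$ of $1$.
\end{cor}

The factor $(t-1)^m$ in Theorem~\ref{thm:Main} cannot be omitted, since the
coefficients of $f$ need not alternate. Our proof gives no control on $a$ or
$m$. Thus it solves Fox's problem for links only up to these two factors, and
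it says nothing about his trapezoidal conjecture.

These results follow from a statement about tangles. Let $N(T)$ and $D(T)$ be
the Conway polynomials of the numerator and denominator closures of a tangle
$T$, in the variable $z=t^{1/2}-t^{-1/2}$. Put
\[\kappa=-z^{-2}=\frac1{2-t-t^{-1}},\]
so that $t<0$ corresponds to $0<\kappa\le\frac14$.

\begin{thm}
\label{thm:Tangle}
If $h\in\Q[\kappa]$ is positive on $[0,\frac14]$, then there is an alternating
tangle $T$ such that $D(T)$ is a non-zero monomial in $z$ and
$N(T)=z\,h(\kappa)\,D(T)$.
\end{thm}

The main difficulty is to keep $D(T)$ a monomial, since the usual operations on
tangles introduce unwanted factors. We first show that every polynomial which
is small in a suitable norm can be realized exactly. This lets us clear the
denominators of much more general tangles, at the price of a small error in
their fractions. Finally, we locate the spectrum of $\kappa$ for this norm, and
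absorb the errors.

We use Conway's calculus of tangles~\cite{Conway,Giller}. The analogy between
tangles and electrical networks comes from Goldman and Kauffman~\cite{GK}. The
reflection coefficient, attenuator and bridge appearing in
Section~\ref{sec:Exact} are standard in circuit theory, and
Theorem~\ref{thm:Tangle} is a synthesis theorem in the spirit of
Brune's~\cite{Brune}. The analytic input is \.Zelazko's Gelfand theory for
$p$-normed algebras~\cite{Zelazko}.

Here is an outline. Section~\ref{sec:Tangles} fixes conventions.
Section~\ref{sec:Exact} gives the exact constructions, and
Section~\ref{sec:Algebra} uses them to define the norm. We clear denominators
in Section~\ref{sec:Clearing}, and compute the fractions of one further family
of tangles in Section~\ref{sec:Ladders}. The results stated above are proved in
Section~\ref{sec:Realizing}.

\section{Alternating tangles}
\label{sec:Tangles}

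\subsection{Conventions}

If an oriented link diagram has $n$ crossings and $s$ Seifert circles, then its
Conway polynomial $\nabla$ has degree at most $n-s+1$; it vanishes if the
diagram is disconnected. We use the following form of the theorem of Crowell
and Murasugi.

\begin{thm}[\cite{Crowell,Murasugi}]
\label{thm:CM}
For a connected alternating diagram, $\nabla$ has degree exactly $n-s+1$, and
the Alexander polynomial has no negative real root.
\end{thm}

A \emph{tangle} is a diagram in a square, with ends at the corners NW, NE, SW,
SE. Closed components are allowed. Tangles are oriented so as to enter at NW
and SE. We write $0$ for two horizontal arcs and $\infty$ for two vertical
arcs. The numerator closure joins NW to NE and SW to SE; the denominator
closure joins NW to SW and NE to SE. We use four operations:
\begin{itemize}
\item $T+T'$ has $T$ to the left of $T'$;
\item $T*T'$ has $T$ above $T'$;
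\item $-T$ is $T$ with all crossings changed;
\item $T^\vee$ is $-T$ rotated clockwise by a quarter turn, with all
orientations reversed.
\end{itemize}
Let $[1]$ be the (unoriented) crossing whose overstrand has positive slope, and
let $[2]=[1]+[1]$. Then $N([2])=z$ and $D([2])=1$.

Shade each tangle like a checkerboard, with the top and bottom regions shaded.
A shaded diagram of a tangle or link is \emph{plus-alternating} if every
crossing looks like $[1]$ when rotated so that its shaded quadrants are at the
top and bottom. Such diagrams are alternating. The operations $+$, $*$ and
$\vee$, and both closures, preserve this property. A negative summand can
sometimes be absorbed.

\begin{lemma}
\label{lem:Absorb}
If $T$ is plus-alternating, then $-(T+[2])^\vee+[2]$ is isotopic rel boundary
to a plus-alternating tangle.
\end{lemma}

\begin{proof}
We have $-(T+[2])^\vee=V*(-[1])$, where $V$ is $T+[1]$ rotated clockwise by a
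quarter turn. In $(V*(-[1]))+[1]$, the strand leaving $V$ at its SW corner
passes over both displayed crossings and ends at NE. Lift it across $V$, so
that it runs along the left and top of $V$ instead. It now crosses only the
strand at the NW corner of $V$. The result is $[1]*V'$, where $V'$ is $T+[1]$
rotated by a half turn. This is plus-alternating, and it remains so after
adding the last $[1]$.
\end{proof}

\subsection{Conway's calculus}

A \emph{slot} in a diagram is an empty square into which tangles can be
inserted, after reversing all their orientations if necessary. For a link
diagram $L(\cdot)$ with a slot, we have~\cite{Conway,Giller}
\begin{equation}
\label{eq:Conway}
\nabla(L(T))=D(T)\,\nabla(L(0))+N(T)\,\nabla(L(\infty)).
\end{equation}

A \emph{unit} will mean a unit of $\Q[z^{\pm1}]$, that is, a non-zero monomial.
For $n,d\in\Q[\kappa]$, write $T\sim(n,d)$ if $N(T)=uzn$ and $D(T)=ud$ for some
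unit $u$. Thus $0\sim(0,1)$, $\infty\sim(1,0)$ and $[2]\sim(1,1)$. Mirroring
replaces $z$ by $-z$. So if $T\sim(n,d)$ and $T'\sim(n',d')$, then
Equation~\eqref{eq:Conway} gives
\begin{equation}
\label{eq:Rules}
\begin{aligned}
T+T'&\sim(nd'+n'd,\ dd'), &\qquad -T&\sim(-n,d),\\
T*T'&\sim(nn',\ nd'+n'd), &\qquad T^\vee&\sim(\kappa d,n).
\end{aligned}
\end{equation}

\begin{defn}
Let $\cC$ be the set of $c\in\Q[\kappa]$ for which there is a plus-alternating
tangle $T_c\sim(c,1)$. Let $\cS$ be the set of $\sigma\in\Q[\kappa]$ for which
there is a plus-alternating tangle $S_\sigma\sim(1+\sigma,1-\sigma)$.
\end{defn}

To prove Theorem~\ref{thm:Tangle}, we must show that $h\in\cC$.

\begin{lemma}
\label{lem:Basic}
\begin{enumerate}
\item $\cC$ is closed under addition and contains the non-negative rationals.
\item If $T$ is plus-alternating and $D(T)\neq0$, then
$\deg N(T)\le\deg D(T)+1$. If $D(T)$ is a unit, then $T\sim(c,1)$ for some
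$c\in\cC$.
\item Every $c\in\cC$ satisfies $c(0)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) follows from Equation~\eqref{eq:Rules}, since the vertical product of
$k$ copies of $[2]$ is $\sim(1/k,1)$.

The two closures of $T$ have the same crossings, and their numbers of Seifert
circles differ by one. So Theorem~\ref{thm:CM} gives the inequality in (2). If
$D(T)$ is a unit, then $N(T)/(zD(T))$ is an even Laurent polynomial in $z$ of
degree at most zero, and hence lies in $\Q[\kappa]$.

For (3), take the numerator closure of a sum of $j\geq 1$ copies of $T_c$ and
$k\geq 1$ copies of $[2]$. Its Conway polynomial is $zD(T_c)^j(jc+k)$. The
diagram is connected. Compared with the denominator closure of the sum of the
$j$ copies of $T_c$, it has $2k$ more crossings and $2k-1$ more Seifert
circles. By Theorem~\ref{thm:CM} its Conway polynomial has degree
$j\deg D(T_c)+1$, so $jc(0)+k\ne0$. Thus $c(0)$ is not a negative rational.
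\end{proof}

\section{Exact constructions}
\label{sec:Exact}

\subsection{Linear operations}

\begin{lemma}
\label{lem:Linear}
The set $\cS$ contains every rational number in $(-1,1)$. If
$\sigma,\sigma'\in\cS$ and $\theta\in(0,1]$ is rational, then
\[
(1)\ \ \theta^2\sigma\in\cS,\qquad
(2)\ \ \tfrac14(\sigma+\sigma')\in\cS,\qquad
(3)\ \ \theta+\tfrac12\theta^2\sigma\in\cC.
\]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:Basic}(1).

For (1), assume $\theta<1$, and put $p=(1-\theta)/(1+\theta)$ and
$q=(1-\theta^2)/(2\theta)$. By Equation~\eqref{eq:Rules}, the operation
$T\mapsto((T*T_{1/p})+T_q)*T_{1/p}$ acts on the column vector $(n,d)$ by
\[
\begin{pmatrix}1&0\\p&1\end{pmatrix}
\begin{pmatrix}1&q\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\p&1\end{pmatrix}
=\frac1{2\theta}
\begin{pmatrix}1+\theta^2&1-\theta^2\\1-\theta^2&1+\theta^2\end{pmatrix}.
\]
This multiplies $n+d$ by $\theta^{-1}$ and $n-d$ by $\theta$, as required.

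For (2), take a $4$-cycle with one diagonal, drawn with the two vertices of
degree two at the top and bottom. Replace the vertices by shaded regions with
counterclockwise boundaries, and the edges by tangles. Use $S_\sigma$ and
$S_{\sigma'}$ on two opposite edges of the cycle, and $[2]$ on the other three
edges. The result is plus-alternating. Expand every edge by
Equation~\eqref{eq:Conway}. Each term is an unlink, so only those with one
component contribute. For the numerator these correspond to the spanning trees,
and for the denominator to the two-component spanning forests separating top
from bottom. With $x=(1+\sigma)/(1-\sigma)$ and $y=(1+\sigma')/(1-\sigma')$,
the resulting pair is
\begin{multline*}
(1-\sigma)(1-\sigma')\,(3xy+2x+2y+1,\ xy+2x+2y+3)\\
=\bigl(8+2(\sigma+\sigma'),\ 8-2(\sigma+\sigma')\bigr).
\end{multline*}

For (3), Equation~\eqref{eq:Rules} gives
$(S_\sigma+T_{1-\theta})*T_\theta\sim(\theta-\frac12\theta^2(1-\sigma),\,1)$.
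Now add $T_{\theta^2/2}$.
\end{proof}

\begin{lemma}
\label{lem:Packing}
Let $\sigma_1,\dots,\sigma_k\in\cS$, and let $r_1,\dots,r_k$ be non-negative
rationals with $\sum r_i^{1/2}\le\frac14$. Then $\sum r_i\sigma_i\in\cS$.
\end{lemma}

\begin{proof}
Write each $r_i$ as a sum of four rational squares. Our sum becomes
$\sum\theta_j^2\sigma'_j$, with $\sigma_j'\in\cS$ and $\theta_j>0$ rational. By
the Cauchy--Schwarz inequality, $\sum\theta_j\le\frac12$. Choose integers $l_j$
with $2^{-l_j-1}<\theta_j\le2^{-l_j}$. Then $\sum2^{-l_j}\le1$, so there is a
finite full binary tree with distinct leaves at the depths $l_j$. Label these
leaves by $(2^{l_j}\theta_j)^2\sigma_j'\in\cS$, and all other leaves by $0$.
Applying Lemma~\ref{lem:Linear}(2) at each interior vertex produces
$\sum\theta_j^2\sigma_j'$ at the root.
\end{proof}

\subsection{A cubic operation}

For $\sigma\in\cS$, put $g(\sigma)=\frac14\kappa(1-\sigma)$.

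\begin{lemma}
\label{lem:Cubic}
If $\sigma,\sigma'\in\cS$, then $\sigma'+g(\sigma)(1-\sigma')^2\in\cS$.
Moreover, $\pm g(\sigma)\in\cS$.
\end{lemma}

\begin{proof}
Put $\xi=\frac12(1-\sigma)$ and $\xi'=\frac12(1-\sigma')$. Then
$S_\sigma\sim(1-\xi,\xi)$ and $(S_{\sigma'}+[2])^\vee\sim(\kappa\xi',1)$. By
Lemma~\ref{lem:Absorb}, the tangle
\[
W=S_\sigma+\bigl(-(S_{\sigma'}+[2])^\vee+[2]\bigr)\sim(1-\kappa\xi\xi',\ \xi)
\]
is plus-alternating after an isotopy. By Equation~\eqref{eq:Rules},
$S_{\sigma'}+W^\vee\sim(1-\xi'',\xi'')$ with
$\xi''=\xi'(1-\kappa\xi\xi')$. Since
$1-2\xi''=\sigma'+g(\sigma)(1-\sigma')^2$, the first claim follows. Taking
$\sigma'=0$ gives $g(\sigma)\in\cS$.

Finally, let
$W'=S_\sigma+([2]+[2])^\vee+[2]\sim(1+\frac12\kappa\xi,\ \xi)$. By
Lemma~\ref{lem:Absorb} again,
\[-(W')^\vee+[2]\sim(1-\tfrac12\kappa\xi,\ 1+\tfrac12\kappa\xi)\]
is plus-alternating after an isotopy. Thus $-g(\sigma)\in\cS$.
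\end{proof}

\section{A locally bounded algebra}
\label{sec:Algebra}

Let $\cG=\{\frac12\}\cup\{g(\sigma):\sigma\in\cS\}$, so that $\pm\cG\subset\cS$.
For $h\in\C[\kappa]$, define
\[
\|h\|=\inf\Bigl\{\sum|\lambda_i|^{1/2}\ :\ h=\sum\lambda_ig_i,\quad
\lambda_i\in\C,\ g_i\in\cG\Bigr\},
\]
where the sums are finite. This function is subadditive, and
$\|\lambda h\|=|\lambda|^{1/2}\|h\|$.

\begin{prop}
\label{prop:Norm}
The function $\|\cdot\|$ is finite, and there is a constant $K$ such that
$\|hh'\|\le K\|h\|\,\|h'\|$. Every $h\in\Q[\kappa]$ with $\|h\|<\frac14$ lies
in $\cS$.
\end{prop}

\begin{proof}
Let $\sigma,\tau\in\cS$. By Lemma~\ref{lem:Cubic},
$g(\sigma)(1-\tau)^2=\tau'-\tau$ for some $\tau'\in\cS$. Hence
\[\tfrac14\kappa\,g(\sigma)(1-\tau)^2=g(\tau)-g(\tau').\]
For $\sigma'\in\cS$, apply this with $\tau=\sigma'$, $\frac14\sigma'$ and $0$,
and use the identity
\[
1-\sigma'=-\tfrac16(1-\sigma')^2+\tfrac83(1-\tfrac14\sigma')^2-\tfrac32 .
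\]
We find that $g(\sigma)g(\sigma')$ is a combination of six elements of $\cG$,
with fixed coefficients. So products of two elements of $\cG$ have bounded
norm. Since the span of $\cG$ contains $1$ and $\kappa$, the first sentence
follows.

Now suppose that $h=\sum\lambda_ig_i$ has rational coefficients, and that
$\sum|\lambda_i|^{1/2}<\frac14$. We may replace the $\lambda_i$ by their real
parts. The real solutions $(\lambda_i)$ form an affine space defined over $\Q$,
so we may then take them rational. Lemma~\ref{lem:Packing} applies.
\end{proof}

Let $\fB$ be the Hausdorff completion of $\C[\kappa]$ for $\|\cdot\|$. With the
norm $K\|\cdot\|$, it is a complete, commutative, unital $p$-normed algebra,
where $p=\frac12$. \.Zelazko~\cite{Zelazko,ZelazkoAnalytic} extended Gelfand
theory to such algebras. Specifically, an element $x$ is invertible if and only
if $\chi(x)\ne0$ for every character $\chi\colon\fB\to\C$; characters are
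continuous and form a compact space; and
\begin{equation}
\label{eq:Radius}
\lim_{k\to\infty}\|x^k\|^{1/k}=\max_\chi|\chi(x)|^{1/2}\le K\|x\|.
\end{equation}
A character is determined by $\zeta=\chi(\kappa)$, and we write $x(\zeta)$ for
$\chi(x)$. Let $\Omega\subset\C$ be the compact set of all such $\zeta$.
Equation~\eqref{eq:Radius} applied to $g(\sigma)$ gives
\begin{equation}
\label{eq:Bounded}
|\zeta\,(1-\sigma(\zeta))|\le4K^2
\qquad\text{for all $\sigma\in\cS$ and $\zeta\in\Omega$.}
\end{equation}
A rational function of $\kappa$ with no pole in $\Omega$ defines an element of
$\fB$. We need the following piece of functional calculus.

\begin{lemma}
\label{lem:Calculus}
Rational functions which tend to zero uniformly on a fixed neighborhood $U$ of
$\Omega$ tend to zero in $\fB$.
\end{lemma}

\begin{proof}
By Equation~\eqref{eq:Radius}, evaluation at a point of the polynomial hull of
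$\Omega$ extends to a character. So $\Omega$ is polynomially convex. By
Hilbert's lemniscate theorem, there is a non-constant polynomial $q$ with
$|q|<1$ on $\Omega$ and $X=\{|q|\le2\}\subset U$. Expand a polynomial as
$h=\sum h_kq^k$, with $\deg h_k<\deg q$. Then
\[
h_k(\zeta)=\frac1{2\pi i}\int_{\partial X}
\frac{q(\omega)-q(\zeta)}{\omega-\zeta}\,
\frac{h(\omega)}{q(\omega)^{k+1}}\,d\omega;
\]
see~\cite[Chapters~III and~IV]{Walsh} for these classical facts. So the
coefficients of $h_k$ are $O(2^{-k}\max_X|h|)$. The norms $\|q^k\|$ are
bounded, by Equation~\eqref{eq:Radius}. Hence $\|h\|\le K'(\max_X|h|)^{1/2}$
for a constant $K'$.

The same bound holds for a rational function $h/h'$ in lowest terms with no
pole in $X$. Indeed, Runge's theorem gives polynomials $p_j\to h/h'$ uniformly
on $X$. Then $h'p_j-h\to0$ in $\fB$, so $p_j\to h/h'$ in $\fB$.
\end{proof}

\section{Clearing denominators}
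\label{sec:Clearing}

\subsection{One slot}

We first build tangles which close up with a given one to produce a unit.

\begin{lemma}
\label{lem:Tuning}
Let $\rho\in\Q[\kappa]$, and let $s>0$ be rational. Suppose that $\rho$ takes
no value in $(-\infty,-1/s]$ on $\Omega$. Then there are plus-alternating
tangles $V\sim(P,E)$ with $P+\rho E=1$, for which $P$ and $E$ are arbitrarily
close in $\fB$ to $1/(1+s\rho)$ and $s/(1+s\rho)$.
\end{lemma}

\begin{proof}
Let $M$ be a large integer such that $sM$ is an integer. Put $P_0=1$, $E_0=0$,
and
\[
P_{j+1}=P_j-\rho P_j^2/M,\qquad E_{j+1}=E_j+P_j^2/M\qquad(0\le j<sM).
\]
Then $P_j+\rho E_j=1$. This is Euler's method, with step $1/M$, for the system
$P'=-\rho P^2$, $E'=P^2$, whose solution at time $\tau$ is
$(1,\tau)/(1+\tau\rho)$. On a small neighborhood $U$ of $\Omega$, the solution
is bounded for $0\le\tau\le s$. So as $M\to\infty$, the $P_j$ stay uniformly
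bounded on $U$, and $(P_{sM},E_{sM})\to(1,s)/(1+s\rho)$ uniformly on $U$. By
Lemma~\ref{lem:Calculus}, this convergence holds in $\fB$. By the same lemma,
once $M$ is large we have $\|2\rho P_j/M\|<\frac14$ for every $j$.

Proposition~\ref{prop:Norm} and Lemma~\ref{lem:Linear}(3) now give
$1-\rho P_j/M\in\cC$, and hence $M-\rho P_j\in\cC$. Put $V_0=\infty$ and
$V_{j+1}=V_j*T_{M-\rho P_j}$. By Equation~\eqref{eq:Rules} and induction,
$V_j\sim(P_j,E_j)$. Take $V=V_{sM}$.
\end{proof}

\begin{lemma}
\label{lem:NoNegative}
No element $c\in\cC$ takes a negative real value on $\Omega$. Moreover,
$|1+c(\zeta)|\ge|\zeta|/(2K^2)$ for all $\zeta\in\Omega$.
\end{lemma}

\begin{proof}
Put $\rho=1+c$, and suppose that $s$ satisfies the hypothesis of
Lemma~\ref{lem:Tuning}. Then $T_c+V\sim(1-E,E)$, so $1-2E\in\cS$. Applying
Equation~\eqref{eq:Bounded} and passing to the limit gives
\begin{equation}
\label{eq:Away}
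|\zeta|\le2K^2\,|s^{-1}+\rho(\zeta)|\qquad(\zeta\in\Omega).
\end{equation}
Suppose that $c$ takes a negative value on $\Omega$. After replacing $c$ by a
multiple, we may assume that the least real value of $\rho$ on $\Omega$ is
negative. Let it be $\rho(\zeta)=-\alpha$. Equation~\eqref{eq:Away} holds for
all rational $s$ with $0<s<1/\alpha$, and so $\zeta=0$. This contradicts
Lemma~\ref{lem:Basic}(3), proving the first claim. Therefore
Equation~\eqref{eq:Away} holds for every $c\in\cC$ and every rational $s>0$.
Let $s\to\infty$.
\end{proof}

\subsection{Several slots}

Let $\cK$ be the closure of $\cC$ in $\fB$. For $\zeta\in\Omega$, let
$\cK_\zeta$ be the closure of $\{c(\zeta):c\in\cC\}$ in $\C$.

\begin{prop}
\label{prop:Slots}
Let $\Lambda$ be a plus-alternating tangle with $k$ slots, each shaded at its
top and bottom. Suppose that $D(\Lambda(\infty,\dots,\infty))$ is a unit.
Suppose also that there are $n(v),d(v)\in\Q[\kappa][v_1,\dots,v_k]$, affine in
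each $v_i$, such that
\[
\Lambda(V_1,\dots,V_k)\sim E_1\cdots E_k\cdot\bigl(n(v),d(v)\bigr),
\qquad v_i=P_i/E_i,
\]
whenever $V_i\sim(P_i,E_i)$. (Each entry is read as a polynomial in the $P_i$
and $E_i$.) Let $n,d\in\Q[\kappa]$ be the values at $v=0$.
\begin{enumerate}
\item If $d$ has no zero in $\Omega$, then $n/d\in\cK$.
\item If $\zeta\in\Omega$ and $d(\zeta)\neq0$, then
$n(\zeta)/d(\zeta)\in\cK_\zeta$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with $\infty$ in every slot. We replace these tangles one at a time,
keeping $D(\Lambda)$ a unit. At the $i^{\text{th}}$ step, regard the
denominator closure of $\Lambda$ as a diagram on the sphere. It is the
numerator closure of $V_i+T$, where $T$ is the plus-alternating tangle
complementary to the slot. Taking $V_i=\infty$ shows that $D(T)$ is a unit. By
Lemma~\ref{lem:Basic}(2), $T\sim(\rho,1)$ with $\rho\in\cC$.

By Lemma~\ref{lem:NoNegative}, we can apply Lemma~\ref{lem:Tuning} to $\rho$
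with $s$ as large as we please. We obtain $V_i\sim(P_i,E_i)$ such that $E_i$ is
invertible in $\fB$, and $v_i=P_i/E_i$ is as close to $0$ as we please. Since
$P_i+\rho E_i=1$, the polynomial $N(V_i+T)$ is again a unit.

At the end, Lemma~\ref{lem:Basic}(2) gives $c\in\cC$ with $c\,d(v)=n(v)$ in
$\fB$. Both claims follow on letting $v\to0$.
\end{proof}

\begin{cor}
\label{cor:Series}
Let $G$ be either $\cK\subset\fB$ or $\cK_\zeta\subset\C$; in the second case,
read $\kappa$ as $\zeta$. If $c\in G$ is invertible, then $\kappa/c\in G$, and
$c/j\in G$ for every integer $j\geq 1$.
\end{cor}

\begin{proof}
For $c\in\cC$, apply Lemma~\ref{lem:Tuning} with $\rho=c$. Then
$(T_c+V)^\vee\sim(\kappa E,1)$, so $\kappa/(c+s^{-1})\in\cK$. The first claim
follows by continuity.

For $c,c'\in\cC$, apply Proposition~\ref{prop:Slots} to
$\Lambda(V)=(T_c+V)*T_{c'}$. Here $\Lambda(\infty)\sim(c',1)$, while $n=cc'$
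and $d=c+c'$. By continuity, $cc'/(c+c')\in G$ whenever $c,c'\in G$ and $c+c'$
is invertible. Take $c'=c/(j-1)$ and use induction on $j$.
\end{proof}

\section{Ladders}
\label{sec:Ladders}

Put $r=1-4\kappa$. We now construct tangles which will let us replace $\kappa$
by $r$ in Corollary~\ref{cor:Series}.

Fix $c\in\cC$ and $m\ge2$. Draw four vertical strands, the first two oriented
down and the last two up. Join the second and third strands by a cap at the top
and by a cup at the bottom, so that the ends of the first and fourth strands
are the ends of a tangle. At each of $m$ levels, insert a crossing $[1]$
between the first two strands, and another between the last two. Between each
pair of consecutive levels, insert a \emph{rung} on the middle two strands. A
rung is a copy of $T_c$ rotated by a quarter turn, with its orientations
reversed. The left and right columns are shaded, so this tangle is
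plus-alternating.

Finally, replace each of the $2m-2$ crossings $[1]$ in the top $m-1$ levels by
$[1]+V_i$, where $V_i$ is a slot. Call the result $\Lambda_m$. Putting $V_i=0$
restores the crossing, and putting $V_i=\infty$ replaces it, up to isotopy, by
its oriented smoothing.

Define $n_m,e_m\in\Q[\kappa]$ by
\begin{equation}
\label{eq:Generating}
\sum n_mx^m=\frac xq,\qquad
\sum e_mx^m=\frac{x(1+\kappa x)}{(1-\kappa x)\,q},\qquad
q=(1-\kappa x)^2-(r+c)x .
\end{equation}

\begin{prop}
\label{prop:Ladder}
The tangle $\Lambda_m$ satisfies the hypotheses of
Proposition~\ref{prop:Slots}, with $(n,d)=(n_m,d_m)$, where
\begin{equation}
\label{eq:Ladder}
(r+c)\,d_m=m\,c\,n_m+r\,e_m.
\end{equation}
\end{prop}

\begin{proof}
If every $V_i=\infty$, then $\Lambda_m$ is $[2]$ with a connected sum of $m-1$
denominator closures of $T_c$ tied into one arc. So $D(\Lambda_m)=D(T_c)^{m-1}$
is a unit.

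In general, expand all rungs and slots by Equation~\eqref{eq:Conway}, and
divide by $D(T_c)^{m-1}\prod D(V_i)$. Each rung is either removed, with weight
$1$, or replaced by a cup and a cap, with weight $zc$. Each crossing with a
slot is either kept, with weight $1$, or smoothed, with weight $zv_i$. In the
term with all weights $1$, the two closures have $2m$ crossings, and have two
and three Seifert circles respectively. Each weight $zc$ adds a Seifert circle,
and each weight $zv_i$ removes a crossing. So every term of the numerator is
odd of degree at most $2m-1$ in $z$, and every term of the denominator is even
of degree at most $2m-2$. Dividing by these powers of $z$ gives the required
$n(v)$ and $d(v)$.

Now put $v=0$. Each term is a vertical product of ladders without rungs. Such a
ladder with $k$ levels has numerator closure the positive torus link $T(2,2k)$,
and denominator closure $T(2,k)\#T(2,k)$. By the skein relation,
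\[
\nabla(T(2,k))=z^{k-1}\frac{a^k-b^k}{a-b},\qquad\text{where } a+b=1,\ ab=\kappa.
\]
After the normalization above, this ladder contributes the pair
\[
(A_k,B_k)=\Bigl(\frac{a^{2k}-b^{2k}}{a-b},\ \frac{(a^k-b^k)^2}{(a-b)^2}\Bigr).
\]
Let $q_0=(1-a^2x)(1-b^2x)=(1-\kappa x)^2-rx$. The generating functions of
$A_k$ and $B_k$ are
\[A=\frac{x}{q_0},\qquad B=\frac{x(1+\kappa x)}{(1-\kappa x)\,q_0}.\]
Use the rule for vertical products in Equation~\eqref{eq:Rules}, and sum over
the compositions of $m$. Since $q=q_0-cx$, the generating functions for $n$ and
$d$ are
\[
\frac{A}{1-cA}=\frac xq,\qquad
\frac{B}{(1-cA)^2}=\frac{x(1+\kappa x)\,q_0}{(1-\kappa x)\,q^2}.
\]
Equation~\eqref{eq:Ladder} now follows from the two identities
\[
(r+c)\,q_0=c\,(1-\kappa x)^2+rq,\qquad
x\frac{d}{dx}\Bigl(\frac xq\Bigr)=\frac{x(1-\kappa^2x^2)}{q^2}.\qedhere
\]
\end{proof}

We will need closed forms. Let $\lambda\neq0$ be a root of
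$\lambda^2-(1-2\kappa+c)\lambda+\kappa^2$, and put $\mu=\kappa/\lambda$. Then
$q=(1-\lambda x)(1-\mu^2\lambda x)$ and $r+c=\lambda(1-\mu)^2$. If
$\mu\neq\pm1$, Equation~\eqref{eq:Generating} gives
\begin{equation}
\label{eq:Closed}
n_m=\lambda^{m-1}\frac{1-\mu^{2m}}{1-\mu^2},\qquad
e_m=\lambda^{m-1}\frac{(1-\mu^m)^2}{(1-\mu)^2}.
\end{equation}
Suppose that $c$ and $r+c$ do not vanish. By Equation~\eqref{eq:Ladder},
\begin{equation}
\label{eq:Limit}
m\,n_m/d_m\longrightarrow1+r/c
\end{equation}
along any sequence $m\to\infty$ for which $n_m\neq0$ and $e_m/n_m$ is bounded.
In particular, $d_m\ne0$ for large $m$ in such a sequence.

\section{Realizing polynomials}
\label{sec:Realizing}

\subsection{The spectrum}

\begin{lemma}
\label{lem:Cone}
Let $G$ be as in Corollary~\ref{cor:Series}. Suppose that $G$ has a dense set
of invertible elements $c$ for which $1+r/c\in G$. Then $G$ contains every
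non-negative linear combination of the products $\kappa^ir^j$, for $i,j\geq0$.
\end{lemma}

\begin{proof}
The set $G$ is closed, is closed under addition, and contains $1$. By
Corollary~\ref{cor:Series} and density, it is a convex cone. By continuity,
$1+r/c\in G$ for every invertible $c\in G$. Applying this to $\epsilon c$ and
multiplying by $\epsilon$ gives $\epsilon+r/c\in G$, and so $r/c\in G$. Hence
\[1/c=r/c+4\kappa/c\in G.\]
Replacing $c$ by $1/c$, we see that $\kappa c$ and $rc$ lie in $G$. By density,
$G$ is closed under multiplication by $\kappa$ and by $r$.
\end{proof}

\begin{prop}
\label{prop:Spectrum}
We have $\Omega\subset[0,\frac14]$.
\end{prop}

\begin{proof}
Let $\zeta\in\Omega$ be non-zero, and evaluate the formulas of
Section~\ref{sec:Ladders} at $\zeta$. We have
$\mu+\mu^{-1}=(1-2\zeta+c(\zeta))/\zeta$, and we choose $\lambda$ so that
$|\mu|\le1$. The conditions $c(\zeta)\ne0$ and $\mu\ne\pm1$ exclude at most
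three values of $c(\zeta)$. Since we may add small positive rationals to $c$,
the remaining values are dense in $\cK_\zeta$.

Fix such a $c$. If $|\mu|<1$, let $m$ run through all large integers. If
$|\mu|=1$, let $m\to\infty$ so that $\mu^m\to\mu$. In both cases,
Equation~\eqref{eq:Closed} shows that Equation~\eqref{eq:Limit} applies.
Propositions~\ref{prop:Ladder} and~\ref{prop:Slots}(2) give
$(n_m/d_m)(\zeta)\in\cK_\zeta$, and so $(1+r/c)(\zeta)\in\cK_\zeta$.

By Lemma~\ref{lem:Cone}, $\cK_\zeta$ contains all non-negative combinations of
the powers of $\zeta$ and of $1-4\zeta$. Unless both of these numbers are real
and non-negative, one such combination is $-1$. But $-1\notin\cK_\zeta$, by
Lemma~\ref{lem:NoNegative}.
\end{proof}

\begin{prop}
\label{prop:Dense}
The set $\cK$ contains every non-negative linear combination of the products
$\kappa^ir^j$, for $i,j\geq 0$.
\end{prop}

\begin{proof}
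By Proposition~\ref{prop:Spectrum} and Lemma~\ref{lem:NoNegative}, the elements
of $\cC$ are non-negative on $\Omega$. Those which are positive on $\Omega$ are
therefore dense in $\cK$, and they are invertible. Let $c$ be one of them. On
$\Omega$ we have $1-2\kappa+c>2\kappa\ge0$. So the larger root $\lambda$ is
simple, and $0\le\mu<1$.

Thus on a neighborhood of $\Omega$ we can choose $\lambda$ so that $|\mu|$ is
bounded by a constant less than $1$, while $c$ and $r+c$ are bounded away from
zero. The convergence in Equation~\eqref{eq:Limit} is uniform there. By
Lemma~\ref{lem:Calculus} it holds in $\fB$. By
Propositions~\ref{prop:Ladder} and~\ref{prop:Slots}(1), we get $1+r/c\in\cK$.
Apply Lemma~\ref{lem:Cone}.
\end{proof}

\subsection{Tangles, links and knots}

\begin{proof}[Proof of Theorem~\ref{thm:Tangle}]
Choose a rational $\theta\in(0,1]$ so that $h-\theta$ is positive on
$[0,\frac14]$. By a theorem of Bernstein, a polynomial which is positive on
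this interval is a non-negative combination of the products
$\kappa^i(1-4\kappa)^j$; see~\cite{PR}. So $h-\theta\in\cK$, by
Proposition~\ref{prop:Dense}. Choose $c\in\cC$ so that
$\sigma=2\theta^{-2}(h-\theta-c)$ has norm less than $\frac14$. By
Proposition~\ref{prop:Norm}, $\sigma\in\cS$. By Lemma~\ref{lem:Linear}(3),
\[h=c+(\theta+\tfrac12\theta^2\sigma)\in\cC.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The condition is necessary by Theorem~\ref{thm:CM}. Conversely, suppose that
$f$ has no negative root. Let $f_0$ be obtained by removing all factors $t$ and
$t-1$ from $f$. Since $f_0(\pm1)\neq0$, it is palindromic of even degree $2k$.
So $t^{-k}f_0$ is a polynomial of degree $k$ in $2-t-t^{-1}=1/\kappa$. For a
suitable sign, $h=\pm\kappa^kt^{-k}f_0$ lies in $\Q[\kappa]$ and is positive on
$[0,\frac14]$.

Let $L$ be the numerator closure of $T_h$. It is alternating, and $\Delta_L$ is
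$f_0$ times a non-zero rational number and a power of $t-1$. In particular, $L$
is non-split. The numerator closure of a sum of $j$ copies of $[2]$ has
$\nabla=jz$. Taking connected sums with such links, we can restore the factors
$t-1$ of $f$, and make $a$ and $m$ positive integers.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Modules}]
Up to a unit, the matrix $tA-A^T$ is unchanged by transposing and inverting
$t$. So the invariant factors of $M(L)$ are reciprocal. They divide $\Delta_L$,
which proves necessity.

Conversely, $M$ takes connected sums to direct sums, so it suffices to realize
$R/(f)$. The two closures of $T_h$ in the previous proof differ by an oriented
band. So they have Seifert matrices, one of which is obtained from the other by
adding a row and a column. For the denominator closure, $tA-A^T$ is invertible
at every $t\in\C\setminus\{0,1\}$. For the numerator closure $L$, it therefore
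has corank at most one at every such $t$. Thus $M(L)$ is cyclic, and its order
is $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Knots}]
The polynomial $\prod_{\alpha\in Z}(t-\alpha)$ is real and palindromic.
Approximate it by a rational palindromic polynomial and apply
Theorem~\ref{thm:Main}. This gives a connected alternating link diagram $L$
whose zeros are as required. It remains to reduce the number of components.

If $L$ is not a knot, choose a crossing between two different components. At a
corner between an incoming and an outgoing edge, the two edges are oriented
coherently around their common face. Cut both edges. After mirroring if
necessary, this exhibits $L$ as the denominator closure of a plus-alternating
tangle $T$. Let $L_j$ be the numerator closure of the sum of $T$ and $j$ copies
of $[2]$. It is alternating, has one component fewer than $L$, and satisfies
\[\nabla(L_j)=N(T)+jz\nabla(L).\]
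By Lemma~\ref{lem:Basic}(2), $\deg N(T)\le\deg(z\nabla(L))$. So as
$j\to\infty$, the zeros of $\Delta_{L_j}$ converge with multiplicity to those
of $(t-1)\Delta_L$. Repeat until one component remains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brune} O.~Brune, \emph{Synthesis of a finite two-terminal network
whose driving-point impedance is a prescribed function of frequency},
J. Math. and Phys. \textbf{10} (1931), 191--236.

\bibitem{CFHKT} D.~Cimasoni, L.~Ferretti, M.~Harper, B.-M.~Kohli and G.~Tahar,
\emph{On the Fox, Stoimenow and Hirasawa--Murasugi conjectures},
arXiv:2612.39215.

\bibitem{Conway} J.~H.~Conway, \emph{An enumeration of knots and links, and
some of their algebraic properties}, Computational Problems in Abstract
Algebra, Pergamon, 1970, 329--358.

\bibitem{Crowell} R.~Crowell, \emph{Genus of alternating link types},
Ann. of Math. \textbf{69} (1959), 258--275.

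\bibitem{Fox} R.~H.~Fox, \emph{Some problems in knot theory}, Topology of
3-Manifolds and Related Topics, Prentice-Hall, 1962, 168--176.

\bibitem{Giller} C.~Giller, \emph{A family of links and the Conway calculus},
Trans. Amer. Math. Soc. \textbf{270} (1982), 75--109.

\bibitem{GK} J.~Goldman and L.~Kauffman, \emph{Knots, tangles, and electrical
networks}, Adv. in Appl. Math. \textbf{14} (1993), 267--306.

\bibitem{HIS} M.~Hirasawa, K.~Ishikawa and M.~Suzuki, \emph{Alternating knots
with Alexander polynomials having unexpected zeros}, Topology Appl.
\textbf{253} (2019), 48--56.

\bibitem{HM} M.~Hirasawa and K.~Murasugi, \emph{Various stabilities of the
Alexander polynomials of knots and links}, arXiv:1307.1578.

\bibitem{Hosokawa} F.~Hosokawa, \emph{On $\nabla$-polynomials of links},
Osaka Math. J. \textbf{10} (1958), 273--282.

\bibitem{Ishikawa} K.~Ishikawa, \emph{Quandle coloring conditions and zeros of
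the Alexander polynomials of Montesinos links}, J. Knot Theory Ramifications
\textbf{27} (2018).

\bibitem{LM} L.~Lyubich and K.~Murasugi, \emph{On zeros of the Alexander
polynomial of an alternating knot}, Topology Appl. \textbf{159} (2012),
290--303.

\bibitem{Murasugi} K.~Murasugi, \emph{On the genus of the alternating knot.
I, II}, J. Math. Soc. Japan \textbf{10} (1958), 94--105, 235--248; \emph{On the
Alexander polynomial of the alternating knot}, Osaka Math. J. \textbf{10}
(1958), 181--189.

\bibitem{PR} V.~Powers and B.~Reznick, \emph{Polynomials that are positive on
an interval}, Trans. Amer. Math. Soc. \textbf{352} (2000), 4677--4692.

\bibitem{Seifert} H.~Seifert, \emph{\"Uber das Geschlecht von Knoten},
Math. Ann. \textbf{110} (1935), 571--592.

\bibitem{Walsh} J.~L.~Walsh, \emph{Interpolation and Approximation by Rational
Functions in the Complex Domain}, Amer. Math. Soc. Colloq. Publ. \textbf{20},
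1935.

\bibitem{ZelazkoAnalytic} W.~\.Zelazko, \emph{On the analytic functions in
$p$-normed algebras}, Studia Math. \textbf{21} (1962), 345--350.

\bibitem{Zelazko} W.~\.Zelazko, \emph{Metric generalizations of Banach
algebras}, Rozprawy Mat. \textbf{47} (1965).

\end{thebibliography}

\end{document}
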